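\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}

\begin{document}

\title{Essential coverings by triangle comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamaguchi proved that an $n$-dimensional Alexandrov space with curvature
$\ge -1$ and diameter $\le D$ has an essential covering of depth $\le n$
by a number of balls bounded in terms of $n$ and $D$. We give a short
direct proof. It takes place in the given space, uses no
Gromov--Hausdorff limits, and yields an explicit bound.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A classical way to bound the topology of a space in terms of its
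curvature is to count the contractible balls needed to cover it.
Under a lower curvature bound and an upper diameter bound alone, this
count is unbounded, because the space may collapse. The Betti numbers
are nevertheless bounded, by theorems of Gromov \cite{Gr} for
Riemannian manifolds and of Liu and Shen \cite{LS} for Alexandrov spaces.

Yamaguchi \cite{Y} found a way of counting balls that survives collapse.
Think of a thin flat two-torus. Two large balls cover it, and each of them
is a long cylinder. An isotopy shortens such a cylinder until its length is
comparable to its girth, and then a few discs cover it.
In general one alternately covers by balls and shrinks the balls by
isotopies, until only balls homeomorphic to cones remain. These last balls
form an \emph{essential covering}, and the number of rounds is its
\emph{depth}. Let $\tau_n(M)$ be the least cardinality of such a
covering of $M$ with depth $\le n$; the precise definitions are recalled in
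Section \ref{sec:cover}. The purpose of this paper is a simple proof of
the main theorem of \cite{Y}, in the following explicit form.

\begin{thm}\label{thm:main}
Put $C_n=10^{40n^43^n}$. Every compact $n$-dimensional Alexandrov space
$M$ with curvature $\ge-1$ and diameter $\le D$ satisfies
\[
   \tau_n(M)\le (9e^DC_n)^n.
\]
\end{thm}

We also obtain Yamaguchi's refinement, in which only the first round
depends on $D$ (Theorem \ref{thm:refine}). We make no attempt to optimize
the constants.

The proof in \cite{Y} gives no explicit bound. It rests on a rescaling
theorem, going back to Shioya and Yamaguchi \cite{SY}: a collapsing
sequence can be blown up at suitable points so that its limit gains a
dimension. That theorem is proved with a two-level system of nets, the
ideal boundary of the blow-up limit, and a packing estimate in one of its
spaces of directions. Two arguments by contradiction and an induction over
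limit spaces then give the covering. Fujioka \cite{Fu} reviews and
strengthens the rescaling theorem, also for convergent sequences, and
applies it to extremal subsets.

For the proof of Theorem \ref{thm:main}, we replace the dimension of a limit
by a count of points. We fix one large integer $m=m(n)$ and call a ball
$k$-thick if it contains $m^k$ well separated points. Near any point of
such a ball we choose a center $p$ by maximizing a single function. This
choice ensures that, seen from any nearby critical point $q$ of the
distance from $p$, the $m^k$ points lie almost in the ``hyperplane''
through $q$ perpendicular to $qp$ (Lemma \ref{lem:center}). We contract
these points toward $q$ and join them to $p$. The resulting cone contains
$m^{k+1}$ well separated points (Lemma \ref{lem:cone}). Since no ball is
$(n+1)$-thick, no critical points are left after $n$ rounds.
Both lemmas are proved from triangle comparison and the standard packing
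bound. Perelman's theorems enter only at the end, to translate the absence
of critical points into topology.

Several ideas are inherited. Moving the center to a maximum of a function
built from averaged distances, passing to the scale of the farthest
critical point, and detecting a new dimension through orthogonality and
separated sets all come from \cite{SY,Y}; such averages were used by
Perelman \cite{P2} and Kapovitch \cite{K1}. Our choice of scale is a
pigeonhole argument of the kind used by Gromov \cite{Gr}. Li and Naber
\cite{LN} prove a much stronger statement about good scales, and also
contract separated sets along geodesics. What we add are the function
\eqref{eq:F}, which makes \emph{every} point of a prescribed finite set
almost perpendicular by the one inequality \eqref{eq:key}, and the cone
construction, which gains the dimension at a finite scale.

\section{Preliminaries}\label{sec:prelim}

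Our references for Alexandrov spaces are \cite{BGP,BBI}. Throughout, $M$ is
a complete Alexandrov space of dimension $n\ge1$ with curvature $\ge-1$.
Its closed bounded subsets are compact. All geodesics are minimal. We write
$|xy|$ for distance, $d_p=|p\,\cdot|$, and $B(p,r)$, $\bar B(p,r)$ for
the sets $\{d_p<r\}$, $\{d_p\le r\}$. A set is
\emph{$\sigma$-separated} if its distinct points are at distance
$\ge\sigma$. We begin with three standard estimates.

\begin{lem}\label{lem:std}
\begin{enumerate}
\item Let $xa$, $xa'$ be geodesics of length $\le3$, let $0<t\le1$, and
let $y\in xa$, $y'\in xa'$ satisfy $|xy|=t|xa|$, $|xy'|=t|xa'|$. Then
$|yy'|\ge t|aa'|/4$.
\item A $\sigma$-separated subset of $\bar B(x,R)$ has at most
$(1+2\sigma^{-1}\sinh R)^n$ points. This is at most $(3R/\sigma)^n$
when $2\sigma\le R\le1$.
\item At most $3^n$ geodesics from one point can make pairwise angles
$>\pi/3$.
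\end{enumerate}
\end{lem}

\begin{proof}
The exponential map of hyperbolic space is noncontracting, and it is
$(R^{-1}\sinh R)$-Lipschitz on the ball of radius $R$. As $\sinh3<12$,
(1) holds in $\Hy^2$, and hence in $M$ by comparison. There is a
noncontracting map $M\to\Hy^n$ preserving distances from $x$
(\cite[\S10]{BGP}, \cite[\S10.6]{BBI}). So a set as in (2) gives a
$(\sigma R/\sinh R)$-separated subset of a closed $R$-ball in $\R^n$, and
comparing Euclidean volumes proves (2). For (3), apply (2) to the points at
distance $R=\sigma$ along the geodesics and let $R\to0$.
\end{proof}

A point $q\ne p$ is \emph{critical} for $d_p$ if the comparison angle
$\tilde\angle pqy$ is at most $\pi/2$ for every $y\neq q$. Equivalently,
$d_p$ has no positive directional derivative at $q$; thus the notion is
unchanged by rescaling. By the law of cosines, $q\ne p$ is critical exactly
when the function
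\[
   u_{pq}(y)=\cosh|pq|\cosh|qy|-\cosh|py|
\]
is nonnegative on $M$. In particular, the critical points together with
$p$ form a closed set. The Euclidean analogue of $u_{pq}(y)$ is
$\langle p-q,y-q\rangle$, so one may think of $u_{pq}/|pq|$ as the height
over the hyperplane through $q$ perpendicular to $qp$.

\begin{lem}\label{lem:u}
Let $q$ be critical for $d_p$. If $y$ lies on a geodesic $qa$ and
$|qy|=t|qa|$ with $0\le t\le 1$, then $0\le u_{pq}(y)\le t\,u_{pq}(a)$.
\end{lem}

\begin{proof}
We may assume $L=|qa|>0$. Triangle comparison and the addition formula give
\begin{align*}
 \sinh L\,\cosh|py|&\ge\sinh(L-tL)\cosh|pq|+\sinh(tL)\cosh|pa|,\\
 \sinh L\,\cosh|qy|&=\sinh(L-tL)+\sinh(tL)\cosh|qa|.
\end{align*}
Hence $\sinh L\cdot u_{pq}(y)\le\sinh(tL)\,u_{pq}(a)$. Now use
$\sinh(tL)\le t\sinh L$ and $u_{pq}\ge0$.
\end{proof}

The only topology we need is the following, which is also an input of
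\cite{Y}.

\begin{thm}[Perelman \cite{P1,P2}, see also \cite{K2}]\label{thm:per}
Let $p\in M$ and $0<\rho<r$.
\begin{enumerate}
\item If $d_p$ has no critical points in $\{\rho\le d_p\le r\}$, then some
homeomorphism of $M$, supported in an arbitrarily small neighborhood of
$\bar B(p,r)$, maps $B(p,\rho)$ onto $B(p,r)$.
\item If $d_p$ has no critical points in $\{0<d_p\le r\}$, then $B(p,r)$ is
homeomorphic to the tangent cone $K_p$.
\end{enumerate}
\end{thm}

Indeed, in (1) the fibration theorem makes $d_p$ a trivial bundle over an
open interval containing $[\rho,r]$, and one reparametrizes that interval.
Part (2) follows from (1) and the theorem that all sufficiently small balls
about $p$ are homeomorphic to $K_p$.

\section{Choosing centers}\label{sec:center}

In this section we carry out one round of the construction. The first
lemma provides the centers.

\begin{lem}\label{lem:center}
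Let $0<\lambda\le1/100$, let $x\in M$, and let $E\subset B(x,2)$ be a set
of $N$ points with $\diam E\ge2\lambda$. Then there are
$s\in[\lambda^{3^n},1]$ and $p\in B(x,\lambda s)$ such that every critical
point $q$ of $d_p$ with $|pq|\le s/100$ satisfies
\[
   |pq|<2\lambda s,\qquad
   u_{pq}(a)\le100\lambda N|pq|\quad\text{for all }a\in E.
\]
\end{lem}

\begin{proof}
We first choose $s=\lambda^i$, $0\le i\le3^n$, so that
\begin{itemize}
\item[$(*)$] every geodesic from $x$ of length $\ge\lambda s$ makes an angle
$\le\pi/3$ with some geodesic from $x$ of length $s$.
\end{itemize}
If this were impossible, for each $i$ there would be a geodesic $\gamma_i$
from $x$ of length $\ge\lambda^{i+1}$ making an angle $>\pi/3$ with all
those of length $\ge\lambda^i$, and so with
$\gamma_0,\dots,\gamma_{i-1}$. These $3^n+1$ geodesics would contradict
Lemma \ref{lem:std}(3).

Some point of $E$ is at distance $\ge\lambda$ from $x$, so by $(*)$ the
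sphere $S=\{d_x=s\}$ is nonempty. Let $p$ be a maximum point on
$\bar B(x,s/50)$ of
\begin{equation}\label{eq:F}
   F(y)=\min_{z\in S}\cosh|zy|+\frac{s}{25N}\sum_{a\in E}\cosh|ay|.
\end{equation}
On this ball $0<F\le2$, and the second term is $(4s/25)$-Lipschitz because
$\sinh 2.02<4$. Suppose that $\rho=|xy|\in[\lambda s,s/50]$. By $(*)$ and
hinge comparison, the first term of $F(y)$ is at most
\[
   \cosh s\cosh\rho-\tfrac12\sinh s\sinh\rho
   \le\cosh s+2\rho^2-\tfrac12s\rho.
\]
The first term of $F(x)$ is $\cosh s$, and $2\rho^2\le s\rho/25$. Therefore
\begin{equation}\label{eq:drop}
   F(y)\le F(x)-\tfrac14s|xy|
   \qquad\text{whenever }\lambda s\le|xy|\le s/50.
\end{equation}
In particular $|xp|<\lambda s$.

Now let $q$ be critical for $d_p$ with $\delta=|pq|\le s/100$. Then
$|xq|\le s/50$. Applying $u_{pq}\ge0$ to a point of $S$ nearest to $q$, we
see that the first term of \eqref{eq:F} contributes a nonnegative amount to
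$F(q)\cosh\delta-F(p)$. Hence
\begin{equation}\label{eq:key}
   0\le\frac{s}{25N}\sum_{a\in E}u_{pq}(a)
   \le F(q)\cosh\delta-F(p)\le F(q)-F(p)+2\delta^2.
\end{equation}
If $|xq|\ge\lambda s$, then $\delta\le2|xq|$, so
$2\delta^2\le s|xq|/25$. By \eqref{eq:drop} and $F(p)\ge F(x)$, the right
side of \eqref{eq:key} would be negative. Thus $|xq|<\lambda s$ and
$\delta<2\lambda s$. Since $F(q)\le F(p)$, the right side of
\eqref{eq:key} is at most $4\lambda s\delta$. Every term of the sum is
nonnegative, so each is at most $100\lambda N\delta$.
\end{proof}

The second lemma turns such a critical point into an additional dimension.

\begin{lem}\label{lem:cone}
Let $q$ be critical for $d_p$ with $\delta=|pq|\le1/2$. Let
$E\subset B(q,3)$ be an $\epsilon$-separated set of $N$ points on which
$u_{pq}\le\epsilon\delta/100$. Then $B(p,\delta)$ contains an
$(\epsilon\delta/2000)$-separated set of at least $N/\epsilon$ points.
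\end{lem}

\begin{proof}
Put $t=\delta/12$. For each $a\in E$ take the point at distance $t|qa|$
from $q$ on a geodesic $qa$, and let $Y\subset B(q,\delta/4)$ be the set of
these points. On $Y$ we have $3\delta/4\le d_p\le5\delta/4$. By Lemmas
\ref{lem:std}(1) and \ref{lem:u}, $Y$ is a $(t\epsilon/4)$-separated set of
$N$ points on which $0\le u_{pq}\le t\epsilon\delta/100$. So for distinct
$y,y'\in Y$ we have $|u_{pq}(y)-u_{pq}(y')|\le\delta|yy'|/25$.
If $|py|\le|py'|$, the definition of $u_{pq}$ gives
\begin{align*}
  \frac{3\delta}{4}\bigl(|py'|-|py|\bigr)
   &\le\cosh|py'|-\cosh|py|\\
   &\le\Bigl(\cosh\delta\,\sinh\frac\delta4+\frac{\delta}{25}\Bigr)|yy'|
    \le\frac{3\delta}{8}|yy'|.
\end{align*}
Thus $|py'|-|py|\le|yy'|/2$.

Fix a geodesic from $p$ to each point of $Y$. By the last inequality, the
point $y''\in py'$ with $|py''|=|py|$ satisfies
$|yy''|\ge|yy'|/2\ge\epsilon\delta/96$. Let
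$\rho\in[\delta/4,3\delta/4]$, and apply Lemma \ref{lem:std}(1) to $py$
and $py''$ with the ratio $\rho/|py|\in[1/5,1]$. It shows that our $N$
geodesics meet the sphere $\{d_p=\rho\}$ in $N$ points at mutual distances
$\ge\epsilon\delta/1920$. Take these points for
$\rho=\delta/4+j\epsilon\delta/2$, where $j$ runs over the integers in
$[0,1/\epsilon]$. There are at least $1/\epsilon$ such spheres, and points
on different spheres are at least $\epsilon\delta/2$ apart.
\end{proof}

We now fix the constants
\[
   m=10^{9n^2},\qquad \epsilon_k=10^{-4k}/m.
\]
A ball $B(c,R)$ is called \emph{$k$-thick} if $R\le1$ and it contains an
$\epsilon_kR$-separated set of $m^k$ points.

\begin{thm}\label{thm:step}
Let $1\le k\le n$. Every $k$-thick ball $B(c,R)$ is covered by at most $C_n$
balls $B(p,r)\subset B(c,2R)$, each of one of the following types:
\begin{enumerate}
\item[(a)] $d_p$ has no critical points in $\{0<d_p\le r\};$
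\item[(b)] for some $0<\rho\le r/2$, the ball $B(p,\rho)$ is
$(k+1)$-thick and $d_p$ has no critical points in $\{\rho\le d_p\le r\}$.
\end{enumerate}
If $k=n$, only type {\rm(a)} occurs.
\end{thm}

\begin{proof}
Multiplying the metric by $1/R\ge1$ preserves the curvature bound, so we may
assume $R=1$. Let $E\subset B(c,1)$ be an $\epsilon_k$-separated set of
$N=m^k$ points. Put $\lambda=m^{-n-2}$ and $\sigma=\lambda^{3^n+1}$.
Since $m\ge10^{4n+4}$,
\begin{equation}\label{eq:lambda}
   \lambda N\le m^{-2}\le10^{-4}\epsilon_k.
\end{equation}
In particular $\diam E\ge2\lambda$. Let $x$ run over a maximal
$\sigma$-separated subset of $B(c,1)$. The balls $B(x,\sigma)$ cover
$B(c,1)$, and by Lemma \ref{lem:std}(2) their number is at most
\[
   (3/\sigma)^n=3^n\,10^{9n^3(n+2)(3^n+1)}\le C_n.
\]
For each $x$ take $s$ and $p$ from Lemma \ref{lem:center}, and put
$r=s/100$. As $\sigma\le\lambda s$ and $8\lambda s\le r$, we have
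$B(x,\sigma)\subset B(p,r)\subset B(c,2)$.

Suppose that $B(p,r)$ is not of type (a). Let $q$ be a critical point of
$d_p$ in $\bar B(p,r)$ farthest from $p$, and put $\delta=|pq|$,
$\rho=2\delta$. There are no critical points in $\{\rho\le d_p\le r\}$.
By Lemma \ref{lem:center} and \eqref{eq:lambda}, we have
$\rho<4\lambda s\le r/2$, $E\subset B(q,3)$, and
$u_{pq}\le\epsilon_k\delta/100$ on $E$. Lemma \ref{lem:cone} then gives at
least $m^k/\epsilon_k\ge m^{k+1}$ points of $B(p,\rho)$ at mutual
distances $\ge\epsilon_k\delta/2000\ge\epsilon_{k+1}\rho$. So $B(p,r)$ is
of type (b).

Finally, if some ball were $(n+1)$-thick, Lemma \ref{lem:std}(2) would give
$m^{n+1}\le(3/\epsilon_{n+1})^n$, that is,
$m\le(3\cdot10^{4n+4})^n<10^{9n^2}$. This is false, so type (b) cannot
occur when $k=n$.
\end{proof}

\section{Construction of essential coverings}\label{sec:cover}

We recall the definitions of \cite[\S4]{Y}. Let $\hat B\subset B$ be
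concentric open balls. Then $\hat B$ is an \emph{isotopic subball} of $B$
if it is carried onto $B$ by a homeomorphism of $M$ supported in a
neighborhood of $\bar B$. Consider a finite family $\{B_\alpha\}$ of open
balls indexed by nonempty words $\alpha=\alpha_1\cdots\alpha_k$, where
every nonempty initial segment of an index is again an index. We call $k$
the \emph{level} of $B_\alpha$, and the balls $B_{\alpha\alpha_{k+1}}$ its
\emph{children}. The family is an \emph{isotopy covering system} of
$X\subset M$ if
\begin{enumerate}
\item the balls of level $1$ cover $X;$
\item whenever a ball has children, they are contained in it and cover one
of its isotopic subballs.
\end{enumerate}
The largest level is the \emph{depth}. The number of balls of level $1$ is
the \emph{first degree}, and the numbers of children of the individual balls
are the \emph{higher degrees}. The childless balls form the associated
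\emph{essential covering}. The system is \emph{modeled on $\mathcal C(n)$}
if each childless ball is homeomorphic to the Euclidean cone over a compact
$(n-1)$-dimensional Alexandrov space with curvature $\ge1$; every tangent
cone of $M$ is such a cone. Finally, $\tau_n(X)$ is the least number of
childless balls in a system of depth $\le n$ modeled on $\mathcal C(n)$.

Theorem \ref{thm:main} is the case $X=M$ of the following statement.

\begin{thm}\label{thm:refine}
Let $M$ be a complete $n$-dimensional Alexandrov space with curvature
$\ge-1$, and let $X$ be a subset of a closed ball of radius $D$ in $M$.
Then $X$ has an isotopy covering system of depth $\le n$, modeled on
$\mathcal C(n)$, such that
\begin{enumerate}
\item the first degree is at most $(9e^D)^nC_n;$
\item all higher degrees are at most $C_n$.
\end{enumerate}
Consequently $\tau_n(X)\le(9e^DC_n)^n$.
\end{thm}

\begin{proof}
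Put $R=\min\{1,\frac12\diam M\}$. A geodesic of length $R$ starts at every
point of $M$, so every ball of radius $R$ is $1$-thick. Cover $X$ by the
$R$-balls about the points of a maximal $R$-separated subset of $X$. By
Lemma \ref{lem:std}(2), their number is at most $(1+2\sinh D)^n$ if $R=1$,
and at most $(1+2R^{-1}\sinh2R)^n\le9^n$ if $R<1$. In both cases it is at
most $(9e^D)^n$. Apply Theorem \ref{thm:step} with $k=1$ to each of them,
and let the resulting balls be those of level $1$.

Suppose that a ball $B(p,r)$ of level $k$ has been obtained by applying
Theorem \ref{thm:step} to a $k$-thick ball. If it is of type (a), we give it
no children; it is homeomorphic to $K_p$ by Theorem \ref{thm:per}(2).
Otherwise it is of type (b), $k<n$, and the $(k+1)$-thick ball $B(p,\rho)$
is an isotopic subball by Theorem \ref{thm:per}(1). As children of $B(p,r)$
we take the covering of $B(p,\rho)$ given by Theorem \ref{thm:step}. There
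are at most $C_n$ of them, and they lie in $B(p,2\rho)\subset B(p,r)$.
All balls of level $n$ are of type (a), so the construction ends with depth
$\le n$.
\end{proof}

\begin{rem}
The annuli and the punctured childless balls in this system are free of
critical points. It is therefore also an isotopy covering system in the
stronger sense of \cite[\S3]{Fu}. If $M$ is a Riemannian manifold, the
childless balls are open $n$-discs, and Theorem \ref{thm:per} may be
replaced by the classical isotopy lemma \cite{GS,Gr}.
\end{rem}

\begin{rem}
The proof of Theorem \ref{thm:step} works for any radius $r$ with
$8\lambda s\le r\le s/100$, for instance $r=10^{-n-4}s$. With this choice,
each ball of the system can be enlarged by the factor $10^{n+2}$ without
meeting new critical points or leaving its parent. At the cost of a larger
first degree, one may also start from a smaller $R$. These are the
additional properties used in \cite[\S5]{Y} to deduce the bound on Betti
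numbers.
\end{rem}

\end{document}
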